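\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\Par}{\mathcal C}
\newcommand{\Var}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ten}{\mathbin{\overline\otimes}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\row}{\mathrm{row}}

\title[Symmetric sequences and the Connes embedding problem]{Symmetric Sequences in Noncommutative $L_p$-Spaces and the Connes Embedding Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

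\begin{document}

\begin{abstract}
We show that a single weakly null sequence can carry the whole local structure of a noncommutative $L_p$-space. Let $1\le p<2$ and let $\M$ be a $\mathrm{II}_1$ factor with separable predual containing a copy of $\M\ten\M$. We construct a weakly null symmetric sequence in $L_p(\M)$ whose span is crudely finitely representable in a semifinite space $L_p(\N)$ if and only if $\M$ or its opposite embeds into an ultraproduct of corners of $\N$. For $p>2$ the same holds with an unconditional sequence. As applications, (1) the predual of some $\mathrm{II}_1$ factor contains a weakly null sequence no subsequence of which is equivalent to a sequence in a hyperfinite predual, even locally; (2) some superreflexive symmetric sequence space embeds into a von Neumann algebra predual but is not crudely finitely representable in the trace class; (3) for $p>2$, the Schatten class $S_p$ has a subspace with an unconditional basis which does not embed into $L_p(0,1)$.
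\end{abstract}

\maketitle

\section{Introduction}

A basic sequence $(u_n)$ in a Banach space is called \emph{$1$-symmetric} if
\[
 \Big\|\sum_n\gamma_na_nu_{\sigma(n)}\Big\|=\Big\|\sum_na_nu_n\Big\|
\]
for all finitely supported scalars $(a_n)$, all unimodular scalars $(\gamma_n)$ and all permutations $\sigma$. Such a sequence is isometrically equivalent to each of its subsequences. Dacunha-Castelle \cite{DC} proved that a symmetric sequence in $L_1(0,1)$ spans an average of Orlicz spaces.

In the noncommutative setting, subsequence theorems were often obtained first for hyperfinite algebras, where a weakly null sequence can be approximated by martingale differences; see \cite{PR}. Huang and Zhu \cite{HZ} recently removed hyperfiniteness from several of them. For an arbitrary von Neumann algebra $\M$, they showed that a seminormalized weakly null sequence has a $2$-co-lacunary subsequence in $L_1(\M)$, and an unconditional subsequence in $L_p(\M)$, $1<p<\infty$. They also showed that approximation by martingale differences inside $\M$ may fail.

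Junge, Sukochev and Zanin \cite[Question~8]{JSZ} asked, in an equivalent form, whether a symmetric sequence space which embeds into $L_p(\M)$, with $\M$ finite and $1\le p<2$, must embed into $L_p(0,1)$. Gao and Huang \cite{GH} gave a counterexample. It lies in $L_p(\R)$, where $\R$ is the hyperfinite $\mathrm{II}_1$ factor. All these results are compatible with the possibility that, after passing to a subsequence, one never sees anything beyond the hyperfinite case.

\begin{question}\label{q}
Let $1\le p<2$. Does every seminormalized weakly null sequence in $L_p(\M)$ have a subsequence whose span embeds into a hyperfinite $L_p$-space, or at least is crudely finitely representable in the Schatten class $S_p$? If not, how much of $\M$ can be recovered from such subsequences?
\end{question}

We answer the first part in the negative. For a large class of factors we also answer the second part completely: one sequence determines every semifinite $L_p$-space in which $L_p(\M)$ is finitely representable.

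Let $\M$ have a normal faithful tracial state and let $\N\ne0$ have a normal faithful semifinite trace $\tau$. We write
\[
 \M\prec\N
\]
if there is a trace-preserving unital $*$-homomorphism or $*$-anti-homomorphism of $\M$ into a tracial ultraproduct of corners $e\N e$, $0<\tau(e)<\infty$, each with its normalized trace. If $\M$ has separable predual, then $\M\prec B(\ell_2)$ means that $\M$ is Connes embeddable.

The proof starts from a finite-dimensional statement. It turns the failure of $\M\prec\N$ into unconditional spaces that are polynomially far from every subspace of $L_p(\N)$.

\begin{theorem}\label{thm:gap}
Let $\M$ be a $\mathrm{II}_1$ factor, let $\N$ be semifinite, and suppose that $\M\not\prec\N$. Then there are nonzero projections $P_1,\dots,P_m\in\M$, not necessarily distinct, with the following property. Let $1\le p<\infty$, $p\ne2$, and put
\[
 F_k=\operatorname{span}\big\{\zeta_i\otimes P_{i_1}\otimes\dots\otimes P_{i_k}:
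 i\in\{1,\dots,m\}^k\big\}\subset L_p\big(L_\infty(\Omega)\ten\M^{\ten k}\big),
\]
where the $\zeta_i$ are independent Steinhaus variables on $\Omega$. There are $\gamma>0$ and $\lambda>1$ such that, for every $k\ge1$, every linear embedding of $F_k$ into $L_p(\N)$ has distortion at least $\gamma\lambda^k$.
\end{theorem}

Combining the proof of Theorem~\ref{thm:gap} with a symmetrization, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $1\le p<\infty$, $p\neq2$. Let $\M$ be a $\mathrm{II}_1$ factor with separable predual such that $\M\ten\M$ embeds unitally into $\M$. Then $L_p(\M)$ contains a normalized $1$-unconditional basic sequence $(u_n)$, which is weakly null and $1$-symmetric if $p<2$, such that the following assertions are equivalent for every semifinite von Neumann algebra $\N$:
\begin{enumerate}
\item the closed span of $(u_n)$ is crudely finitely representable in $L_p(\N)$;
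\item $L_p(\M)$ is finitely representable in $L_p(\N)$;
\item $\M\prec\N$.
\end{enumerate}
\end{theorem}

The hypothesis holds for $\R$, and for the infinite tensor power of any $\mathrm{II}_1$ factor with separable predual.

Kirchberg showed that Connes' embedding problem is equivalent to the finite representability of all von Neumann algebra preduals in $S_1$; see \cite{Kirchberg,Ozawa}. That criterion is almost isometric and involves the whole predual. Theorem~\ref{thm:main} allows any constant distortion and involves one symmetric sequence. Since Connes' problem has a negative solution \cite{JNVWY}, this answers Question~\ref{q} (Corollary~\ref{cor:connes}). For $p=1$ the example can be taken superreflexive (Corollary~\ref{cor:super}). For $p>2$ the theorem has content already for $\M=\R$ and commutative $\N$ (Corollary~\ref{cor:schatten}).

Let us describe the method. A finite set of partitions of unity in $\M$ gives an inequality for positive elements of $L_2(\N)$, with a best constant $\kappa^4\le1$. If $\kappa=1$ for all such sets, then $\M\prec\N$. The inequality tensorizes, and the Khintchine inequalities turn its $k$-th power into an inequality for Rademacher averages in $L_p(\N)$ with an exponentially small constant. The spaces $F_k$ violate it.

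Several ingredients come from earlier work. The inequality encodes the constraint--variable game of complexity theory. Replacing the value of a game by a quantity that tensorizes is the idea behind the parallel repetition theorems of Dinur and Steurer \cite{DS} and of Dinur, Steurer and Vidick \cite{DSV}, although we use no theorem about games. The passage to corners is Connes' spectral argument \cite{Connes}. The case $p=1$ uses an interpolation theorem of Junge and Parcet \cite{JP}. Our symmetrization is a variant of those of Maurey and Schechtman \cite{MS} and of Gao and Huang \cite{GH}.

\section{Preliminaries}

Throughout, $\N$ is a von Neumann algebra with a normal faithful semifinite trace $\tau$, and $p'$ is the exponent conjugate to $p$. We refer to \cite{PX} for the spaces $L_p(\N)$.

\subsection{Khintchine inequalities}

For a finite family $x=(x_i)$ in a Banach space and independent symmetric signs $(\varepsilon_i)$, put
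\[
 \rho_p(x)=\Big(\E\Big\|\sum_i\varepsilon_ix_i\Big\|^p\Big)^{1/p}.
\]
For a finite family in $L_p(\N)$, $1\le p\le\infty$, put
\[
 \|x\|_\col=\Big\|\Big(\sum_ix_i^*x_i\Big)^{1/2}\Big\|_p,\qquad
 \|x\|_\row=\Big\|\Big(\sum_ix_ix_i^*\Big)^{1/2}\Big\|_p,
\]
\[
 \|x\|_\cap=\max\{\|x\|_\col,\|x\|_\row\},\qquad
 \|x\|_+=\inf_{x=y+z}\big(\|y\|_\col+\|z\|_\row\big).
\]
The noncommutative Khintchine inequalities \cite{LP,LPP} (see \cite[Section~6]{PX}) state that, in $L_p(\N)$,
\begin{align}
 \|x\|_\cap\le\rho_p(x)&\le K_p\|x\|_\cap &&(2\le p<\infty),\label{eq:K1}\\
 K_p^{-1}\|x\|_+\le\rho_p(x)&\le\|x\|_+ &&(1\le p\le2).\label{eq:K2}
\end{align}
The norm dual to $\|\cdot\|_+$ is the norm $\|\cdot\|_\cap$ of $L_{p'}(\N)$. So, for $1\le p\le2$ and every $x$, there is a family $w$ in $L_{p'}(\N)$ with
\begin{equation}\label{eq:witness}
 \|w\|_\cap\le1,\qquad \sum_i\tau(w_ix_i)=\|x\|_+\ge\rho_p(x).
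\end{equation}

\subsection{Change of density}

A \emph{density} is an element $d\in L_1(\N)_+$ with full support and $\tau(d)=1$.

\begin{lemma}\label{lem:density}
Let $\N$ be $\sigma$-finite and let $x$ be a finite family in $L_1(\N)$. There are a density $d$ and $y_i,z_i\in L_2(\N)$ such that
\[
 x_i=y_id^{1/2}+d^{1/2}z_i,\qquad
 \sum_i\big(\|y_i\|_2^2+\|z_i\|_2^2\big)\le(3K_1)^2\rho_1(x)^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $x\ne0$. By \eqref{eq:K2}, we can write $x=y'+z'$ so that $S=(\sum y_i'^*y_i')^{1/2}$ and $S'=(\sum z_i'z_i'^*)^{1/2}$ satisfy $\tau(S+S')\le2K_1\rho_1(x)$. Choose $D\ge S+S'$ with full support and $t:=\tau(D)\le3K_1\rho_1(x)$, and put $d=D/t$. We have $y_i'=v_iS$ with $\sum v_i^*v_i\le\one$, and $S^{1/2}=uD^{1/2}$ with $\|u\|\le1$. Then $y_i=t^{1/2}v_iS^{1/2}u$ satisfies $y_id^{1/2}=y_i'$ and $\sum\|y_i\|_2^2\le t\tau(S)$. In the same way $z_i'=d^{1/2}z_i$ with $\sum\|z_i\|_2^2\le t\tau(S')$.
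\end{proof}

Given a density $d$, let $\Delta_q$ be the completion of $\N$ in the norm
\[
 \|W\|_{\Delta_q}=\max\big\{\|d^{1/q}W\|_q,\|Wd^{1/q}\|_q\big\}.
\]
Junge and Parcet \cite[Theorem~1.1]{JP} proved that $[\N,\Delta_2]_{1/2}=\Delta_4$, with constants independent of $\N$ and $d$.

\begin{lemma}\label{lem:JP}
There is an absolute constant $K_0$ such that, if $X=Yd^{1/2}+d^{1/2}Z$ with $Y,Z\in L_2(\N)$, then
\[
 |\tau(WX)|\le K_0\|X\|_1^{1/2}\big(\|Y\|_2+\|Z\|_2\big)^{1/2}\|W\|_{\Delta_4}\qquad(W\in\N).
\]
\end{lemma}

\begin{proof}
The functional $W\mapsto\tau(WX)$ has norm $\|X\|_1$ on $\N$, and norm at most $\|Y\|_2+\|Z\|_2$ on $\Delta_2$. Interpolate.
\end{proof}

\subsection{Ultraproducts and finite representability}

A Banach space $X$ is \emph{crudely finitely representable} in $Y$ with constant $D$ if every finite-dimensional subspace of $X$ embeds into $Y$ with distortion at most $D$. It is \emph{finitely representable} in $Y$ if this holds for all $D>1$.

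\begin{lemma}\label{lem:fr}
If $\M\prec\N$, then $L_p(\M)$ is finitely representable in $L_p(\N)$ for $1\le p<\infty$.
\end{lemma}

\begin{proof}
Let $\pi:\M\to\prod_{\mathcal U}e_\alpha\N e_\alpha$ be as in the definition. It preserves $L_p$-norms. Let $x_1,\dots,x_n\in\M$ be linearly independent, and let $(x_{i,\alpha})_\alpha$ be a bounded representative of $\pi(x_i)$. Approximating $s\mapsto s^{p/2}$ by polynomials, we see that $\lim_{\mathcal U}\|\sum t_ix_{i,\alpha}\|_p=\|\sum t_ix_i\|_p$, where the corners carry their normalized traces. By equicontinuity the limit is uniform for $t$ in a bounded set. It remains to note that $L_p(e_\alpha\N e_\alpha)$ is isometric to a subspace of $L_p(\N)$ and that $\M$ is dense in $L_p(\M)$.
\end{proof}

We shall use three classical results.
\begin{enumerate}
\item[(F1)] For $h\in L_2(\N)_+$ put $e_t(h)=\one_{(\sqrt t,\infty)}(h)$, so that $\int_0^\infty e_t(h)\,dt=h^2$. Then, for $h,h'\in L_2(\N)_+$,
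\[
 \int_0^\infty\|e_t(h)-e_t(h')\|_2^2\,dt\le\|h-h'\|_2\|h+h'\|_2
\]
(Connes \cite[Lemma~1.2.6]{Connes}).
\item[(F2)] If $\M$ has no summand of type $\mathrm I_2$, then every bounded map from the projections of $\M$ into a Banach space which is additive on orthogonal pairs extends to a bounded linear map on $\M$ (Bunce and Wright \cite{BW}).
\item[(F3)] If $J$ is a Jordan $*$-homomorphism from $\M$ into a von Neumann algebra, then there is a central projection $z$ of the von Neumann algebra generated by $J(\M)$ such that $zJ$ is a homomorphism and $(\one-z)J$ is an anti-homomorphism (Kadison and St\o rmer; see \cite[Theorem~3.3]{Stormer}).
\end{enumerate}

\subsection{Systems of partitions}\label{sec:systems}

Let $\M$ be a $\mathrm{II}_1$ factor. A \emph{partition} is a finite set of nonzero projections of $\M$ with sum $\one$. A \emph{system} is a finite nonempty set $\Par$ of partitions. For $c\in\Par$ and a projection $v$, write $c\sim v$ if $v$ is the sum of a subset of $c$. Let $\Var$ be the set of all $v$ with $c\sim v$ for some $c\in\Par$. Note that $c\sim\one$ for every $c$. Let $\mu$ be the uniform probability on the pairs $(c,v)$ with $c\sim v$. We denote its marginals by $\mu(c)$ and $\mu(v)$, and its conditional probabilities by $\mu(c|v)$. Put $v^1=v$ and $v^0=\one-v$.

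For $k\ge1$ we keep the same letters for tuples $c\in\Par^k$ and $v\in\Var^k$, and for the product measure. Let
\begin{align*}
 I_k&=\{(c,a):c\in\Par^k,\ a\in c_1\times\dots\times c_k\},\\
 I(v,b)&=\{(c,a)\in I_k:c_j\sim v_j\text{ and }a_j\le v_j^{b_j}\text{ for all }j\}\qquad(v\in\Var^k,\ b\in\{0,1\}^k).
\end{align*}
For fixed $v$, each pair $(c,a)$ with $\mu(c|v)>0$ lies in exactly one set $I(v,b)$. Hence, for every function $f$ on $I_k$,
\begin{equation}\label{eq:fubini}
 \sum_{v,b}\mu(v)\sum_{(c,a)\in I(v,b)}\mu(c|v)f(c,a)=\sum_c\mu(c)\sum_af(c,a).
\end{equation}

For a family $(h_{c,a})_{I_k}$ of positive elements of $L_2(\N)$, put
\[
 h_c=\sum_ah_{c,a},\qquad h_{v,b}=\sum_{(c,a)\in I(v,b)}\mu(c|v)h_{c,a}.
\]
Let $\kappa=\kappa(\Par,\N)>0$ be the least constant such that, for $k=1$ and all such families,
\begin{equation}\label{eq:kappa}
 \sum_{v,b}\mu(v)\|h_{v,b}\|_2^2\le\kappa^4\sum_c\mu(c)\|h_c\|_2^2 .
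\end{equation}

For a family $x=(x_{c,a})_{I_k}$ in a Banach space, we form the families
\[
 x_c=(x_{c,a})_a,\qquad x_{v,b}=\big(\mu(c|v)^{1/2}x_{c,a}\big)_{I(v,b)},\qquad
 \overline x=\big(\mu(c)^{1/2}x_{c,a}\big)_{I_k},
\]
and define three seminorms by
\[
 C_p(x)=\Big(\sum_c\mu(c)\rho_p(x_c)^p\Big)^{1/p},\qquad
 V_p(x)=\Big(\sum_{v,b}\mu(v)\rho_p(x_{v,b})^p\Big)^{1/p},\qquad
 A(x)=\rho_1(\overline x).
\]

\section{Proofs of Theorems \ref{thm:gap} and \ref{thm:main}}

We first identify the case of equality in \eqref{eq:kappa}.

\begin{proposition}\label{prop:rigid}
We always have $\kappa(\Par,\N)\le1$. If $\kappa(\Par,\N)=1$ for every system $\Par$ in $\M$, then $\M\prec\N$.
\end{proposition}

\begin{proof}
Let $k=1$ and put $h_v=h_{v,0}+h_{v,1}=\sum_c\mu(c|v)h_c$. Expanding the squares gives
\begin{equation}\label{eq:deficit}
 \sum_c\mu(c)\|h_c\|_2^2-\sum_{v,b}\mu(v)\|h_{v,b}\|_2^2
 =\sum_{c\sim v}\mu(c,v)\|h_c-h_v\|_2^2+2\sum_v\mu(v)\tau(h_{v,0}h_{v,1}).
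\end{equation}
All terms on the right are nonnegative, so $\kappa\le1$.

\medskip
\noindent\textbf{Step 1.}
Fix $\Par$ with $\kappa=1$. Take a sequence of families with $\sum_c\mu(c)\|h_c\|_2^2=1$ along which \eqref{eq:deficit} tends to zero. We suppress the index of this sequence, and write $o(1)$ for numbers, or elements of $L_2(\N)$, which tend to zero along it. Let $h$ be the element $h_v$ corresponding to $v=\one$. Since $c\sim\one$ for all $c$, \eqref{eq:deficit} yields
\begin{equation}\label{eq:close}
 h_c=h+o(1),\qquad h_v=h+o(1),\qquad\tau(h_{v,0}h_{v,1})=o(1),\qquad\|h\|_2=1+o(1).
\end{equation}

Fix $v\in\Var$. Let $D=h_{v,1}-h_{v,0}$, and let $Q_v\in\N$ be the support projection of $D_+$. Put $T=h_{v,1}-D_+=h_{v,0}-D_-$. Since $D_+D_-=0$, we have
\[
 \tau(h_{v,1}h_{v,0})=\tau(D_+T)+\tau(TD_-)+\|T\|_2^2
 =\tau(D_+h_{v,0})+\tau(h_{v,1}D_-)+\|T\|_2^2\ge\|T\|_2^2 .
\]
Thus $T=o(1)$ and $h=|D|+o(1)$. Consequently,
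\begin{equation}\label{eq:comm}
 Q_vh-hQ_v=o(1),\qquad Q_v^\perp h_{v,1}Q_v^\perp=o(1),\qquad Q_vh_{v,0}Q_v=o(1).
\end{equation}

For $c\sim v$ put $h_c(v)=\sum_{a\in c,\,a\le v}h_{c,a}$. Then $\mu(c|v)h_c(v^b)\le h_{v,b}$ for $b=0,1$. For $g\in L_2(\N)_+$ and a projection $Q$, H\"older's inequality gives
\[
 \|Qg\|_2\le\|Qg^{1/2}\|_4\|g^{1/2}\|_4=\|QgQ\|_2^{1/2}\|g\|_2^{1/2}.
\]
Hence \eqref{eq:comm} implies $Q_v^\perp h_c(v)=o(1)$ and $Q_vh_c(\one-v)=o(1)$. Together with \eqref{eq:close}, this shows that
\begin{equation}\label{eq:Qh}
 Q_vh=h_c(v)+o(1)\qquad(c\sim v).
\end{equation}
Let $\mathcal L$ be the finite list consisting of $\one-Q_{\one}$ and of the operators $Q_{v+v'}-Q_v-Q_{v'}$, where $vv'=0$ and some $c\in\Par$ satisfies both $c\sim v$ and $c\sim v'$. Since $h_c(\cdot)$ is additive, \eqref{eq:Qh} gives
\begin{equation}\label{eq:relations}
 Lh=o(1)\qquad(L\in\mathcal L).
\end{equation}

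\medskip
\noindent\textbf{Step 2.}
Write $e_t=e_t(h)$. We have $\int_0^\infty\|e_t\|_2^2\,dt=\|h\|_2^2$ and $\int_0^\infty\|Le_t\|_2^2\,dt=\|Lh\|_2^2$. Apply (F1) to $h$ and $uhu$, where $u=2Q_v-\one$. By \eqref{eq:comm} and \eqref{eq:relations},
\[
 \int_0^\infty\Big(\sum_{v\in\Var}\|Q_ve_t-e_tQ_v\|_2^2+\sum_{L\in\mathcal L}\|Le_t\|_2^2\Big)dt=o(1),
 \qquad\int_0^\infty\|e_t\|_2^2\,dt=1+o(1).
\]
So, given $\delta>0$, there are a term of the sequence and a nonzero projection $e=e_t$ of finite trace such that
\[
 \|Q_ve-eQ_v\|_2\le\delta\|e\|_2\quad(v\in\Var),\qquad\|Le\|_2\le\delta\|e\|_2\quad(L\in\mathcal L).
\]
Define positive contractions $J_{\Par,\delta}(v)=eQ_ve$ for $v\in\Var$, and put $J_{\Par,\delta}(v)=0$ for all other projections of $\M$. In the normalized $L_2$-norm of $e\N e$, each $J_{\Par,\delta}(v)$ is within $\delta$ of its square, and each $eLe$ has norm at most $\delta$.

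\medskip
\noindent\textbf{Step 3.}
Direct the pairs $(\Par,\delta)$ by increasing $\Par$ and decreasing $\delta$. Take an ultrafilter containing all tails, and let $\mathcal Q$ be the tracial ultraproduct of the corners found in Step~2. For a projection $v\in\M$, let $J(v)\in\mathcal Q$ be represented by $(J_{\Par,\delta}(v))$. If $vv'=0$, then the nonzero members of $\{v,v',\one-v-v'\}$ form a partition, which eventually belongs to $\Par$. Hence $J$ maps projections to projections, $J(\one)=\one$, and $J(v+v')=J(v)+J(v')$ whenever $vv'=0$.

By (F2), $J$ extends to a bounded linear map $\M\to\mathcal Q$. Two projections whose sum is a projection are orthogonal. So $J(x)^*=J(x)$ and $J(x^2)=J(x)^2$ for self-adjoint $x$ with finite spectrum, and then for all self-adjoint $x$ by density. Thus $J$ is a unital Jordan $*$-homomorphism.

By (F3), there is a nonzero projection $f\in\mathcal Q$ such that $fJ:\M\to f\mathcal Qf$ is a unital $*$-homomorphism or $*$-anti-homomorphism. It preserves the normalized traces, because $\M$ has only one tracial state. Lifting $f$ to a family of projections shows that $f\mathcal Qf$ is again an ultraproduct of corners of $\N$ of finite trace. Therefore $\M\prec\N$.
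\end{proof}

We next pass from \eqref{eq:kappa} to inequalities which are invariant under isomorphisms. For $2<q<\infty$, put $\alpha(q)=\min\{2-4/q,\,4/q\}>0$.

\begin{proposition}\label{prop:ineq}
Let $\Par$ be a system, let $\kappa=\kappa(\Par,\N)$, and let $1\le p<\infty$, $p\ne2$. There is $K$, depending only on $p$, such that for all $k\ge1$ and all families $x=(x_{c,a})_{I_k}$ in $L_p(\N)$,
\begin{align}
 V_p(x)&\le K\kappa^{k\alpha(p)}\,C_p(x)&&\text{if }2<p<\infty,\label{eq:big}\\
 C_p(x)&\le K\kappa^{k\alpha(p')}\,V_p(x)&&\text{if }1<p<2,\label{eq:small}\\
 C_1(x)&\le K\kappa^{k}\,V_1(x)^{1/2}A(x)^{1/2}&&\text{if }p=1.\label{eq:one}
\end{align}
If $X$ is crudely finitely representable in $L_p(\N)$ with constant $D$, then the corresponding inequality holds in $X$ with $KD$ in place of $K$.
\end{proposition}

\begin{proof}
The last assertion follows by embedding the span of $x$ into $L_p(\N)$.

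\medskip
\noindent\textbf{Step 1.}
We claim that, for all positive families $(h_{c,a})_{I_k}$ in $L_2(\N)$,
\begin{equation}\label{eq:tensor}
 \sum_{v,b}\mu(v)\|h_{v,b}\|_2^2\le\kappa^{4k}\sum_c\mu(c)\|h_c\|_2^2 .
\end{equation}
We use induction on $k$, and mark the coordinates $2,\dots,k$ by a prime. For fixed $(v',b')$, apply \eqref{eq:kappa} to the positive family
\[
 g_{c_1,a_1}=\sum_{(c',a')\in I(v',b')}\mu(c'|v')\,h_{(c_1,c'),(a_1,a')}\qquad((c_1,a_1)\in I_1).
\]
It satisfies $g_{v_1,b_1}=h_{(v_1,v'),(b_1,b')}$. Moreover $g_{c_1}=h^{c_1}_{v',b'}$, where $h^{c_1}_{c',a'}=\sum_{a_1}h_{(c_1,c'),(a_1,a')}$. Hence the left side of \eqref{eq:tensor} is at most
\[
 \kappa^4\sum_{c_1}\mu(c_1)\sum_{v',b'}\mu(v')\|h^{c_1}_{v',b'}\|_2^2 .
\]
The induction hypothesis, applied to each family $h^{c_1}$, proves \eqref{eq:tensor}.

\medskip
\noindent\textbf{Step 2.}
For $2\le q\le\infty$, consider the linear map $w\mapsto(w_{v,b})_{v,b}$ on families $w=(w_{c,a})_{I_k}$ in $L_q(\N)$. Equip its domain and its target with the norms
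\[
 \Big(\sum_c\mu(c)\|w_c\|_\col^q\Big)^{1/q}\qquad\text{and}\qquad
 \Big(\sum_{v,b}\mu(v)\|w_{v,b}\|_\col^q\Big)^{1/q},
\]
with maxima for $q=\infty$. Put $h_{c,a}=w_{c,a}^*w_{c,a}$. The map is an isometry for $q=2$ by \eqref{eq:fubini}. It has norm at most $\kappa^k$ for $q=4$ by \eqref{eq:tensor}. It is a contraction for $q=\infty$, because $h_{v,b}\le\sum_c\mu(c|v)h_c$.

Both spaces are spaces of columns in the $L_q$-space of a finite direct sum of matrix algebras over $\N$. They are complemented by contractive projections which do not depend on $q$, so they form complex interpolation scales. Thus the map has norm at most $\kappa^{k\alpha(q)}$ for $2<q<\infty$. Taking adjoints gives the same bound for rows. By \eqref{eq:K1},
\begin{equation}\label{eq:cap}
 V_q(w)\le2K_q\kappa^{k\alpha(q)}\Big(\sum_c\mu(c)\|w_c\|_\cap^q\Big)^{1/q}
 \le2K_q\kappa^{k\alpha(q)}C_q(w).
\end{equation}
This proves \eqref{eq:big}.

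\medskip
\noindent\textbf{Step 3.}
Let $1<p<2$. By \eqref{eq:witness}, choose families $w_c$ in $L_{p'}(\N)$ with
\[
 \|w_c\|_\cap\le\rho_p(x_c)^{p-1},\qquad\sum_a\tau(w_{c,a}x_{c,a})\ge\rho_p(x_c)^p .
\]
Let $X_{v,b}$ and $W_{v,b}$ be the Rademacher sums of the families $x_{v,b}$ and $w_{v,b}$, formed with the same signs. By \eqref{eq:fubini},
\begin{equation}\label{eq:pairing}
 C_p(x)^p\le\sum_c\mu(c)\sum_a\tau(w_{c,a}x_{c,a})=\sum_{v,b}\mu(v)\,\E\,\tau(W_{v,b}X_{v,b}).
\end{equation}
By H\"older's inequality and \eqref{eq:cap}, the right side is at most
\[
 V_{p'}(w)V_p(x)\le2K_{p'}\kappa^{k\alpha(p')}C_p(x)^{p-1}V_p(x).
\]
This proves \eqref{eq:small}.

\medskip
\noindent\textbf{Step 4.}
Let $p=1$. The family $x$ lies in a $\sigma$-finite corner of $\N$, and \eqref{eq:cap} passes to corners. So we may assume that $\N$ is $\sigma$-finite. Choose families $w_c$ in $\N$ as in \eqref{eq:witness}. Then $\|w_c\|_\cap\le1$, and \eqref{eq:pairing} holds with $p=1$.

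By Lemma~\ref{lem:density} applied to $\overline x$, there is a density $d$ such that
\[
 x_{c,a}=y_{c,a}d^{1/2}+d^{1/2}z_{c,a},\qquad
 \sum_c\mu(c)\sum_a\big(\|y_{c,a}\|_2^2+\|z_{c,a}\|_2^2\big)\le9K_1^2A(x)^2 .
\]
Let $Y_{v,b}$ and $Z_{v,b}$ be the Rademacher sums of $y_{v,b}$ and $z_{v,b}$. We regard all Rademacher sums as operators affiliated with the tensor product of $\N$ and the algebra of the signs, with density $1\otimes d$. Put $m_{v,b}=\|Y_{v,b}\|_2+\|Z_{v,b}\|_2$. By \eqref{eq:fubini},
\[
 \sum_{v,b}\mu(v)m_{v,b}^2\le18K_1^2A(x)^2 .
\]
Now \eqref{eq:pairing}, Lemma~\ref{lem:JP} and H\"older's inequality with exponents $2,4,4$ give
\begin{align}
 C_1(x)&\le K_0\sum_{v,b}\mu(v)\|X_{v,b}\|_1^{1/2}\,m_{v,b}^{1/2}\,\|W_{v,b}\|_{\Delta_4}\notag\\
 &\le K_0\,V_1(x)^{1/2}\big(18K_1^2A(x)^2\big)^{1/4}\big(V_4(d^{1/4}w)+V_4(wd^{1/4})\big).\label{eq:last}
\end{align}

Since $\|w_c\|_\cap\le1$, the maps $g\mapsto\sum_aw_{c,a}gw_{c,a}^*$ and $g\mapsto\sum_aw_{c,a}^*gw_{c,a}$ are contractions on $\N$. By duality they are contractions on $L_1(\N)$, and hence on $L_2(\N)$. As $\|d^{1/2}\|_2=1$, we obtain
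\[
 \Big\|\sum_aw_{c,a}d^{1/2}w_{c,a}^*\Big\|_2\le1,\qquad
 \Big\|d^{1/4}\Big(\sum_aw_{c,a}^*w_{c,a}\Big)d^{1/4}\Big\|_2\le1 .
\]
That is, $\|w_cd^{1/4}\|_\cap\le1$ in $L_4(\N)$. Likewise $\|d^{1/4}w_c\|_\cap\le1$. By \eqref{eq:cap}, the last factor in \eqref{eq:last} is at most $4K_4\kappa^k$. This proves \eqref{eq:one}.
\end{proof}

We now evaluate the same quantities in $\M^{\ten k}$. Put
\[
 P_{c,a}=a_1\otimes\dots\otimes a_k,\qquad P_{v,b}=v_1^{b_1}\otimes\dots\otimes v_k^{b_k}.
\]
We call a family of independent symmetric scalar random variables \emph{$p$-admissible} if each member $G$ satisfies $\|G\|_2=1$ and $\frac12\le\|G\|_p\le1$. Independent Steinhaus variables are $p$-admissible for all $p$.

\begin{lemma}\label{lem:values}
Let $(G_{c,a})_{I_k}$ be $p$-admissible, and let $\xi_{c,a}=G_{c,a}P_{c,a}\in L_p(\Omega;L_p(\M^{\ten k}))$. Then $\frac12\le\rho_p(\xi_c)\le1$ for all $c$. Moreover,
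\begin{align*}
 \rho_p(\xi_{v,b})^p&\le\tau(P_{v,b})\quad\text{and}\quad A(\xi)\le1&&\text{if }p<2,\\
 \rho_p(\xi_{v,b})^p&\ge\tau(P_{v,b})&&\text{if }p>2 .
\end{align*}
In particular, $\frac12\le C_p(\xi)\le1$, while $V_p(\xi)\le1$ for $p<2$ and $V_p(\xi)\ge1$ for $p>2$.
\end{lemma}

\begin{proof}
By the symmetry of the $G_{c,a}$, each Rademacher average equals the norm of the corresponding sum without signs. For fixed $c$, the projections $P_{c,a}$ have sum $\one$. Hence $\rho_p(\xi_c)^p=\sum_a\tau(P_{c,a})\E|G_{c,a}|^p$, which gives the first assertion.

Let $S$ be the sum of the family $\xi_{v,b}$. For each $c$ with $\mu(c|v)>0$, the projections $P_{c,a}$ with $(c,a)\in I(v,b)$ have sum $P_{v,b}$. Therefore $S=P_{v,b}SP_{v,b}$ and $\|S\|_2^2=\tau(P_{v,b})$. By H\"older's inequality in this corner, $\|S\|_p^p\le\tau(P_{v,b})$ if $p<2$, and the reverse inequality holds if $p>2$. The sum of the family $\overline\xi$ has $L_2$-norm $1$, so $A(\xi)\le1$ if $p<2$. Finally, $\sum_b\tau(P_{v,b})=1$ for each $v$.
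\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Proposition~\ref{prop:rigid}, there is a system $\Par$ with $\kappa<1$. Let $P_1,\dots,P_m$ list the projections $a$ for $(c,a)\in I_1$. Then $F_k$ is spanned by the family $\xi$ of Lemma~\ref{lem:values}, with Steinhaus variables. Put $\beta=\alpha(\max\{p,p'\})$ if $p>1$, and $\beta=1$ if $p=1$. If $F_k$ embeds into $L_p(\N)$ with distortion $D$, then Proposition~\ref{prop:ineq} and Lemma~\ref{lem:values} give, in each of the three cases,
\begin{equation}\label{eq:final}
 \tfrac12\le KD\kappa^{k\beta}.
\end{equation}
Take $\gamma=1/(2K)$ and $\lambda=\kappa^{-\beta}$.
\end{proof}

The following lemma places approximations of all these families in the span of one sequence.

\begin{lemma}\label{lem:symm}
Let $Y\ne0$ be a separable complex Banach space, and let $1\le p<\infty$, $p\ne2$. There is a normalized $1$-unconditional basic sequence $(u_n)$ in $L_p(\Omega;Y)$, weakly null and $1$-symmetric if $p<2$, with the following property. For every finite family $(P_i)$ of nonzero vectors in $Y$ and every $\delta>0$, there are $x_i\in\operatorname{span}\{u_n\}$ and a $p$-admissible family $(G_i)$ such that $\|x_i-G_iP_i\|<\delta$ for all $i$.
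\end{lemma}

\begin{proof}
Let $(y_j)$ be a sequence in the unit sphere of $Y$ all of whose tails are dense in the sphere. It suffices to find $S_j\in\operatorname{span}\{u_n\}$ and a $p$-admissible sequence $(G_j)$ with
\begin{equation}\label{eq:Sj}
 \|S_j-G_jy_j\|\longrightarrow0 .
\end{equation}
Indeed, we may then take $x_i=\|P_i\|S_{j(i)}$, where the indices $j(i)$ are large and distinct and $y_{j(i)}$ is close to $P_i/\|P_i\|$. For $p>2$, take $u_j=S_j=\zeta_jy_j$ with independent Steinhaus variables $\zeta_j$.

Let $p<2$ and put $\sigma=1/p-1/2>0$. Choose $t_j>0$ with $\sum_{l<j}t_l\le2^{-j}t_j$. Then choose integers $n_1<n_2<\cdots$ inductively so that
\[
 t_ln_l^{-\sigma}\le2^{-l},\qquad t_l(n_j/n_l)^\sigma\le2^{-l}t_j\quad(j<l).
\]
Let $(\eta_{l,n})_{l,n\ge1}$ be independent rotation-invariant variables such that $|\eta_{l,n}|=\sqrt{n_l}$ with probability $1/n_l$, and $\eta_{l,n}=0$ otherwise. Then $\|\eta_{l,n}\|_2=1$ and $\|\eta_{l,n}\|_p=n_l^{-\sigma}$. So the series
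\[
 U_n=\sum_lt_l\eta_{l,n}y_l
\]
converges absolutely in $L_p(\Omega;Y)$.

Take disjoint sets $B_j\subset\mathbb N$ with $|B_j|=n_j$, and put
\[
 G_{l,j}=n_j^{-1/2}\sum_{n\in B_j}\eta_{l,n},\qquad
 S_j=t_j^{-1}n_j^{-1/2}\sum_{n\in B_j}U_n=\sum_l\frac{t_l}{t_j}G_{l,j}y_l .
\]
We have $\|G_{l,j}\|_p\le\|G_{l,j}\|_2=1$. Since $\E|\sum_n\eta_{l,n}|^p\le\sum_n\E|\eta_{l,n}|^p$, we also have $\|G_{l,j}\|_p\le(n_j/n_l)^\sigma$. Using the first bound for $l<j$ and the second for $l>j$, we get $\|S_j-G_{j,j}y_j\|\le2^{1-j}$. The variables $G_j=G_{j,j}$ are independent and symmetric, and $\E|G_j|^4\le3$. Hence $\|G_j\|_p\ge\|G_j\|_1\ge\|G_j\|_2^3/\|G_j\|_4^2\ge3^{-1/2}$. Thus $(G_j)$ is $p$-admissible and \eqref{eq:Sj} holds.

In particular $U_1\ne0$. The $U_n$ are independent, identically distributed and rotation invariant, so $u_n=U_n/\|U_1\|$ is a normalized $1$-symmetric basic sequence. By the law of large numbers in $L_p(\Omega;Y)$, the Ces\`aro means of every subsequence tend to zero in norm. Therefore $(u_n)$ is weakly null.
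\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By hypothesis, $\M$ contains $\M^{\ten k}$ for every $k$, as well as $L_\infty(\Omega)\ten\M$, with the traces preserved. Apply Lemma~\ref{lem:symm} to $Y=L_p(\M)$. Through the isometric inclusion $L_p(\Omega;Y)\subset L_p(\M)$, we regard $(u_n)$ as a sequence in $L_p(\M)$. Let $E$ be its closed span.

The implication (3)$\Rightarrow$(2) is Lemma~\ref{lem:fr}, and (2)$\Rightarrow$(1) is clear. Suppose that (1) holds with constant $D$ and that (3) fails. By Proposition~\ref{prop:rigid}, there is a system $\Par$ with $\kappa<1$. Fix $k$. For every $\delta>0$, Lemma~\ref{lem:symm} gives a family $x=(x_{c,a})_{I_k}$ in $E$ whose members are within $\delta$ of those of a family $\xi$ as in Lemma~\ref{lem:values}. The seminorms $C_p$, $V_p$ and $A$ of $x-\xi$ are at most $\delta$ times a constant which does not depend on $\delta$. Apply Proposition~\ref{prop:ineq} to $x$ and let $\delta\to0$. We obtain \eqref{eq:final} for every $k$, which contradicts $\kappa<1$.
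\end{proof}

\begin{remark}
The hypothesis on $\M\ten\M$ is used only to place the spaces of Theorem~\ref{thm:gap} and their symmetrization inside $L_p(\M)$. We do not know whether it can be dropped. For $p>2$ the sequence cannot be taken symmetric: by the noncommutative Kadec--Pe\l czy\'nski alternative \cite{RX}, a symmetric basic sequence then spans $\ell_p$ or $\ell_2$.
\end{remark}

\section{Applications of Theorems \ref{thm:gap} and \ref{thm:main}}

\subsection{The Connes embedding problem}

Let $\M_0$ be a $\mathrm{II}_1$ factor with separable predual, and let $\M$ be its infinite tensor power. Then $\M$ is Connes embeddable if and only if $\M_0$ is. By Theorem~\ref{thm:main}, this happens exactly when one particular sequence in $L_p(\M)$ spans a space which is crudely finitely representable in $S_p$. The following corollary answers Question~\ref{q}.

\begin{corollary}\label{cor:connes}
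There is a $\mathrm{II}_1$ factor $\M$ with separable predual such that, for every $1\le p<2$, the space $L_p(\M)$ contains a normalized weakly null $1$-symmetric sequence with the following properties.
\begin{enumerate}
\item No subsequence spans a space which is crudely finitely representable in $S_p$.
\item No subsequence is equivalent to a sequence in $L_p(\N)$ for a hyperfinite, or more generally QWEP, von Neumann algebra $\N$ of any type.
\end{enumerate}
For $2<p<\infty$, the space $L_p(\M)$ has a subspace with a $1$-unconditional basis which is not crudely finitely representable in $S_p$.
\end{corollary}

\begin{proof}
By \cite{JNVWY}, some $\mathrm{II}_1$ factor $\M_0$ with separable predual is not Connes embeddable. Its infinite tensor power $\M$ satisfies $\M\not\prec B(\ell_2)$. Theorem~\ref{thm:main} gives (1) and the last assertion, because a $1$-symmetric sequence is isometrically equivalent to its subsequences.

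For (2), it suffices to recall that $L_p(\N)$ is finitely representable in $S_p$ when $\N$ is QWEP. We may assume that $\N$ is $\sigma$-finite. By the reduction theorem \cite[Theorems~2.1 and~3.1]{HJX}, every finite-dimensional subspace of $L_p(\N)$ embeds almost isometrically into $L_p(\mathcal B)$, where $\mathcal B$ is a finite subalgebra, with conditional expectation, of a crossed product of $\N$ by a countable abelian group. Such a $\mathcal B$ is QWEP, so its countably generated subalgebras are Connes embeddable \cite{Kirchberg,Ozawa}. Now apply Lemma~\ref{lem:fr}.
\end{proof}

\subsection{Superreflexive subspaces of preduals}

The exponential gap in \eqref{eq:one} leaves room to change the exponent.

\begin{corollary}\label{cor:super}
There is a superreflexive Banach space with a $1$-symmetric basis which embeds into the predual of a finite von Neumann algebra, but is not crudely finitely representable in $S_1$.
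\end{corollary}

\begin{proof}
Let $\M$ be as in Corollary~\ref{cor:connes}, and let $\Par$ be a system with $\kappa=\kappa(\Par,B(\ell_2))<1$. Choose $1<r<2$ with $\kappa\,2^{(1-1/r)/2}<1$. Let $E$ be the closed span of the sequence given by Lemma~\ref{lem:symm} for $Y=L_r(\M)$ and the exponent $r$. As a subspace of $L_r(\M)$, the space $E$ is superreflexive. It embeds into the predual of a finite von Neumann algebra by \cite[Theorem~3.1]{Rand}.

Let $\xi$ be a family in $L_r(\Omega;Y)$ as in Lemma~\ref{lem:values}. Its Rademacher averages $\rho_1$ and $\rho_r$ coincide. Hence $C_1(\xi)\ge\frac12$, $A(\xi)\le1$, and
\[
 V_1(\xi)\le\sum_v\mu(v)\sum_{b\in\{0,1\}^k}\tau(P_{v,b})^{1/r}\le2^{k(1-1/r)} .
\]
Suppose that $E$ is crudely finitely representable in $S_1$ with constant $D$. Approximating as in the proof of Theorem~\ref{thm:main}, we deduce from \eqref{eq:one} that
\[
 \tfrac12\le KD\big(\kappa\,2^{(1-1/r)/2}\big)^k\qquad(k\ge1).
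\]
This is impossible.
\end{proof}

\subsection{Unconditional sequences in Schatten classes}

For $1\le p<2$, the randomized matrix units span unconditional spaces which do not embed uniformly into $L_p(0,1)$; see \cite[Corollary~1.4]{HRS} and \cite{GH}. For $p>2$ they do embed, since by \eqref{eq:K1} their span is the intersection of two copies of $\ell_p(\ell_2)$. Theorem~\ref{thm:gap} covers this range as well.

\begin{corollary}\label{cor:schatten}
Let $1\le p<\infty$, $p\ne2$. Then $S_p$ has a subspace with an unconditional basis which does not embed into $L_p(0,1)$. More precisely, there are $\gamma,\theta>0$ and, for infinitely many $n$, an $n$-dimensional space with a $1$-unconditional basis which embeds into $S_p$ with distortion at most $2$, but needs distortion at least $\gamma n^\theta$ to embed into $L_p(0,1)$.
\end{corollary}

\begin{proof}
An ultraproduct of abelian algebras is abelian, so $\R\not\prec L_\infty(0,1)$. Let $F_k$ be the spaces given by Theorem~\ref{thm:gap} for this pair. Then $n=\dim F_k=m^k$, where necessarily $m\ge2$, and the distortion of $F_k$ in $L_p(0,1)$ is at least $\gamma n^\theta$ with $\theta=\log\lambda/\log m$. Each $F_k$ is isometric to a subspace of $L_p(\R)$. Since $\R\prec B(\ell_2)$, Lemma~\ref{lem:fr} shows that $F_k$ embeds into $S_p$ with distortion at most $2$. Finally, $(\bigoplus_kF_k)_{\ell_p}$ has an unconditional basis and embeds into $\ell_p(S_p)\subset S_p$, but not into $L_p(0,1)$.
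\end{proof}

\begin{thebibliography}{99}

\bibitem{BW}
L.~J. Bunce and J.~D.~M. Wright, \emph{The Mackey--Gleason problem}, Bull. Amer. Math. Soc. (N.S.) \textbf{26} (1992), 288--293.

\bibitem{Connes}
A. Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{DC}
D. Dacunha-Castelle, \emph{Variables al\'eatoires \'echangeables et espaces d'Orlicz}, S\'eminaire Maurey--Schwartz 1974--1975, Exp. X--XI, \'Ecole Polytechnique, Paris, 1975.

\bibitem{DS}
I. Dinur and D. Steurer, \emph{Analytical approach to parallel repetition}, Proc. 46th ACM Symposium on Theory of Computing, 2014, 624--633.

\bibitem{DSV}
I. Dinur, D. Steurer and T. Vidick, \emph{A parallel repetition theorem for entangled projection games}, Comput. Complexity \textbf{24} (2015), 201--254.

\bibitem{GH}
C. Gao and J. Huang, \emph{Non-equivalence of $L_p$-embeddings of symmetric operator ideals and their commutative cores}, arXiv:2611.40414.

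\bibitem{HJX}
U. Haagerup, M. Junge and Q. Xu, \emph{A reduction method for noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2125--2165.

\bibitem{HRS}
U. Haagerup, H.~P. Rosenthal and F.~A. Sukochev, \emph{Banach embedding properties of non-commutative $L^p$-spaces}, Mem. Amer. Math. Soc. \textbf{163} (2003), no.~776.

\bibitem{HZ}
J. Huang and Y. Zhu, \emph{Martingale transforms and subsequence estimates in noncommutative $L_p$-spaces}, arXiv:2610.18008.

\bibitem{JNVWY}
Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem{JP}
M. Junge and J. Parcet, \emph{Rosenthal's theorem for subspaces of noncommutative $L_p$}, Duke Math. J. \textbf{141} (2008), 75--122.

\bibitem{JSZ}
M. Junge, F. Sukochev and D. Zanin, \emph{Embeddings of operator ideals into $L_p$-spaces on finite von Neumann algebras}, Adv. Math. \textbf{312} (2017), 473--546.

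\bibitem{Kirchberg}
E. Kirchberg, \emph{On non-semisplit extensions, tensor products and exactness of group $C^*$-algebras}, Invent. Math. \textbf{112} (1993), 449--489.

\bibitem{LP}
F. Lust-Piquard, \emph{In\'egalit\'es de Khintchine dans $C_p$ $(1<p<\infty)$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{303} (1986), 289--292.

\bibitem{LPP}
F. Lust-Piquard and G. Pisier, \emph{Non commutative Khintchine and Paley inequalities}, Ark. Mat. \textbf{29} (1991), 241--260.

\bibitem{MS}
B. Maurey and G. Schechtman, \emph{Some remarks on symmetric basic sequences in $L_1$}, Compositio Math. \textbf{38} (1979), 67--76.

\bibitem{Ozawa}
N. Ozawa, \emph{About the QWEP conjecture}, Internat. J. Math. \textbf{15} (2004), 501--530.

\bibitem{PR}
J. Parcet and N. Randrianantoanina, \emph{Gundy's decomposition for non-commutative martingales and applications}, Proc. London Math. Soc. (3) \textbf{93} (2006), 227--252.

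\bibitem{PX}
G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, Handbook of the Geometry of Banach Spaces, vol.~2, North-Holland, Amsterdam, 2003, 1459--1517.

\bibitem{Rand}
N. Randrianantoanina, \emph{Embeddings of non-commutative $L_p$-spaces into preduals of finite von Neumann algebras}, Israel J. Math. \textbf{163} (2008), 1--27.

\bibitem{RX}
Y. Raynaud and Q. Xu, \emph{On subspaces of non-commutative $L_p$-spaces}, J. Funct. Anal. \textbf{203} (2003), 149--196.

\bibitem{Stormer}
E. St\o rmer, \emph{On the Jordan structure of $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{120} (1965), 438--447.

\end{thebibliography}
\end{document}
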